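\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\fc}{\operatorname{fc}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ulim}{\lim\nolimits_{\uu}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\Sl}{\bar{\mathbf{S}}_\ell}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
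\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[$\ell$-independence of mod $\ell$ Galois images]
{A short proof of Hui's $\ell$-independence theorem for mod $\ell$ Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{\phi_\ell\}$ be the semisimple mod $\ell$ Galois representations attached to a cohomology group of a smooth proper variety over a number field $K$, and let $\Sl$ be the Nori group of the image of $\phi_\ell$. We give a short proof of the following two results of C.~Y.~Hui, valid for all large $\ell$.
\begin{enumerate}
\item[A(i)] The group $\Sl$ and the derived group of the connected $\ell$-adic monodromy group have the same formal character, which does not depend on $\ell$.
\item[A(ii)] Over one fixed finite extension of $K$, the image of $\phi_\ell$ has the same non-cyclic composition factors as $\Sl(\F_\ell)$.
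\end{enumerate}
The proof works with one reductive group in characteristic zero, the Zariski closure of an ultraproduct of the mod $\ell$ images. It needs no algebraic envelopes in characteristic $\ell$, no point counting, and no prior $\ell$-independence result for the derived $\ell$-adic groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $K$, a smooth proper variety $X$ over $K$, and an integer $i\geq0$. Let
\[
\{\Phi_\ell:\Gal_K\to\GL_N(\Q_\ell)\}_\ell
\]
be the system of representations on the \'etale cohomology groups $H^i(X_{\bar K},\Q_\ell)$, or the system of their duals. Write $\bG_\ell$ for the Zariski closure of the image of the semisimplification $\Phi_\ell^{\sss}$. It is reductive, so $\bD_\ell:=(\bG_\ell^\circ)^{\der}$ is semisimple. Reducing a stable lattice of $\Phi_\ell$ modulo $\ell$ and semisimplifying gives
\[
\phi_\ell:\Gal_K\to\GL_N(\F_\ell),\qquad \bar\Gamma_\ell:=\phi_\ell(\Gal_K).
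\]
These are the systems \emph{arising from \'etale cohomology} in the sense of \cite{Hu15}. One expects $\bar\Gamma_\ell$ to be about as large as $\bG_\ell$ allows, as Serre proved for elliptic curves \cite{Se72}. The two are compared by means of the following group.

\begin{definition}[Nori \cite{No87}]\label{nori}
Let $k$ be an algebraically closed field of characteristic $0$ or at least $N$. For unipotent $x\in\GL_N(k)$ and $t\in k$, put
\[
x^t:=\exp(t\log x)=\sum_{j=0}^{N-1}\binom{t}{j}(x-1)^j,\qquad \bU_x:=\{x^t:t\in k\}.
\]
For $\ell\geq N$, the \emph{Nori group} of a subgroup of $\GL_N(\F_\ell)$ is the connected $\F_\ell$-subgroup of $\GL_N$ generated by the groups $\bU_x\subset\GL_N(\bar\F_\ell)$, where $x$ runs through the unipotent elements of the subgroup. The Nori group of $\bar\Gamma_\ell$ is denoted by $\Sl$.
\end{definition}

The \emph{formal character} of a connected subgroup of $\GL_N$ records the weights of a maximal torus, and can be compared across different fields (see \S2). Our purpose is to reprove the main theorem of \cite{Hu15}.

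\begin{thmA}[Hui]
There is a finite Galois extension $L/K$ with the following property. For all sufficiently large $\ell$, the group $\Sl$ is semisimple, it is also the Nori group of $\bar\gamma_\ell:=\phi_\ell(\Gal_L)$, and:
\begin{enumerate}
\item[(i)] The subgroups $\Sl\subset\GL_{N,\F_\ell}$ and $(\bG_\ell^\circ)^{\der}\subset\GL_{N,\Q_\ell}$ have the same formal character, and it does not depend on $\ell$.
\item[(ii)] The groups $\bar\gamma_\ell$ and $\Sl(\F_\ell)$ have the same non-cyclic composition factors, counted with multiplicity. In particular, each composition factor of $\bar\gamma_\ell$ is cyclic or is a simple group of Lie type in characteristic $\ell$.
\end{enumerate}
\end{thmA}

\begin{remark}
Besides class field theory, the theorems of Chebotarev, Hermite and Jordan, and textbook facts on algebraic groups and ultraproducts, we quote three properties of \'etale cohomology (Theorem \ref{geom}), Serre's theorem on components (Theorem \ref{conn}), and, for (ii) only, Nori's theorem (Theorem \ref{norithm}). All of these quoted theorems are also inputs of \cite{Hu15}. No result proved in \cite{Hu13} or \cite{Hu15} is used.
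\end{remark}

\begin{remark}
The algebraic envelopes of \cite[Theorem 2.0.5]{Hu15} have applications of their own. We bypass them and do not reprove their existence. Our argument gives no explicit lower bound for $\ell$. The statements on $\ell$-ranks in \cite[Corollary B]{Hu15} follow from Theorem A by the group theory in \cite[\S3.3]{Hu15}, to which we have nothing to add.
\end{remark}

The proof in \cite{Hu15} extends a method of Serre \cite{Se86}. For each large $\ell$ it enlarges $\Sl$ to a reductive $\F_\ell$-group, the algebraic envelope, by means of tame inertia tori, a rigidity lemma, and uniform theorems on invariants and on lifting representations to $\Z$. The envelope is compared with $\bG_\ell$ through Lang--Weil estimates. The construction and the comparison are then repeated after adding a representation of a Serre group, and the proof ends with the $\ell$-adic theorem \cite[Theorem 3.19]{Hu13}. The later treatments known to us, such as \cite{Hu23} and \cite{DH24}, rest on the same envelopes.

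We pass to the limit first. Let $\bH$ be the Zariski closure of an ultraproduct of the groups $\bar\Gamma_\ell$. It is a reductive group in characteristic zero, and each of its representations yields mod $\ell$ representations whose ramification is automatically bounded uniformly in $\ell$. In \S2 we deduce that $\bS:=(\bH^\circ)^{\der}$ is the ultraproduct of the Nori groups and that $\bH/\bH^\circ$ comes from a number field. In \S3 we order formal characters by inclusion of tori and prove
\[
\fc(\bD_p)\leq\fc(\bS)\leq\fc(\bD_\ell)
\]
for \emph{every} prime $p$ and for all $\ell$ in a set belonging to the ultrafilter. The first inequality holds because characters of $\bH^\circ$ give algebraic Hecke characters. The second holds because commutators lift from characteristic $\ell$ to characteristic zero. So $\fc(\bS)$ is the greatest of the $\fc(\bD_p)$, and both assertions of A(i) follow at once.

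Several ideas are borrowed. Combining Nori groups, Jordan's theorem, tame inertia and Hermite's theorem is due to Serre \cite{Se86}, and to Hui \cite{Hu15} in this generality. Reading tori off characteristic polynomials goes back to \cite{Se81}. Proposition \ref{hecke} is a form of Serre's passage from mod $\ell$ characters to algebraic Hecke characters \cite[\S3]{Se72}, followed by Weil's construction \cite{We56}. Cutting out the derived group by an auxiliary abelian representation is the idea of \cite{Hu13,Hu15}. Ultraproducts were applied to Nori's theory by Hrushovski and Pillay \cite{HP95}, and to monodromy groups over base fields of positive characteristic by Cadoret, Hui and Tamagawa \cite{CHT}. As far as we know, what is new here is the use of $\bH$ in place of the envelopes, and the two-sided inequality that replaces \cite{Hu13}.

We identify an algebraic group with its points over an algebraically closed field. Reductive groups may be disconnected. Our main symbols are these.

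\medskip
\begin{tabular}{ll}
$A^{\der}$ & commutator subgroup of a group $A$\\
$I_v$, $\Frob_v$ & any inertia group, any arithmetic Frobenius element at $v$\\
$\uu$, $C$ & an ultrafilter on the primes, the ultraproduct of the $\bar\F_\ell$\\
$\Gamma$, $\bH$ & ultraproduct of the $\bar\Gamma_\ell$, its Zariski closure in $\GL_N(C)$\\
$\Sl$, $\bD_\ell$, $\bS$ & the groups to be compared, over $\F_\ell$, $\Q_\ell$, $C$\\
$\fc$, $\Char$ & formal character, characteristic polynomial
\end{tabular}

\section{Limit envelope $\bH$}

We fix our conventions on formal characters and ultraproducts, and then state the result of this section, Theorem \ref{limit}.

Let $k$ be an algebraically closed field and $\bG\subset\GL_N(k)$ a connected algebraic subgroup with maximal torus $\bT$. The weights $w_1,\dots,w_N$ of $\bT$ on $k^N$ generate its character group. This group is therefore $\Z^N/\Lambda$, where $\Lambda$ is the lattice of relations among the $w_j$. Knowing the multiset of weights up to an isomorphism of character groups is thus the same as knowing $\Lambda$ up to the group $\Perm(N)$ of coordinate permutations. So the next definition agrees with that of \cite{Hu15}.

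\begin{definition}\label{fc}
A \emph{formal character} is a $\Perm(N)$-orbit of subgroups $\Lambda\subset\Z^N$ with torsion-free quotient. The one just attached to $\bG$ is denoted by $\fc(\bG)$. If $\tau,\tau'$ are the orbits of $\Lambda,\Lambda'$, we write $\tau\leq\tau'$ when $\Lambda\supset w\Lambda'$ for some $w\in\Perm(N)$.
\end{definition}

This is a partial order, since two nested such subgroups of equal rank coincide. Let $\bT_\Lambda\subset\Gm^N$ be the diagonal torus cut out by the characters in $\Lambda$. Let
\[
\Char:\GL_N\to\mathbb{A}^{N-1}\times\Gm
\]
be the characteristic polynomial map, and put $Y_\tau(k):=\Char(\bT_\Lambda(k))$.

\begin{proposition}\label{char}
Let $k$ and $\bG$ be as above.
\begin{enumerate}
\item[(i)] Each $Y_\tau(k)$ is Zariski closed, and $\Char(\bG)=Y_{\fc(\bG)}(k)$.
\item[(ii)] If $Y_\tau(k)\subset Y_{\tau'}(k)$, then $\tau\leq\tau'$.
\item[(iii)] Connected semisimple subgroups of $\GL_N$ over fields of characteristic zero have only finitely many formal characters.
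\end{enumerate}
\end{proposition}

\begin{proof}
On $\Gm^N$ the map $\Char$ is finite and its fibres are the $\Perm(N)$-orbits. The semisimple part of any element of $\bG$ is conjugate into $\bT$, and $\bT$ is conjugate to $\bT_\Lambda(k)$. This gives (i). In (ii), the irreducible variety $\bT_\Lambda(k)$ lies in the finite union of the tori $w\bT_{\Lambda'}(k)$, hence in one of them. Now take annihilators. For (iii), there are finitely many root systems of rank at most $N$. By Weyl's dimension formula, each has finitely many highest weights whose representation has dimension at most $N$.
\end{proof}

From here to the end of \S3.2, fix a non-principal ultrafilter $\uu$ on the set of primes. A statement holds for \emph{most} $\ell$ if it holds on a set belonging to $\uu$. Finitely many statements that hold for most $\ell$ hold simultaneously for most $\ell$, and a function of $\ell$ with finitely many values is constant for most $\ell$. We write $\ulim x_\ell$ for the class of a sequence modulo agreement for most $\ell$, and $\ulim A_\ell$ for the set of classes with $x_\ell\in A_\ell$ for most $\ell$. We use \L o\'s's theorem \cite[Chapter 4]{CK90} freely, mainly in the following forms.

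\begin{enumerate}
\item[(U1)] The field $C:=\ulim\bar\F_\ell$ is algebraically closed of characteristic zero. Its cardinality is $2^{\aleph_0}$, so it is isomorphic to $\bar\Q_p$ for every prime $p$.
\item[(U2)] We have $\ulim A_\ell\subset\ulim B_\ell$ if and only if $A_\ell\subset B_\ell$ for most $\ell$. The operation $\ulim$ commutes with finite products, and with images and fibres of maps.
\item[(U3)] Each subspace of $C^n$ is $\ulim W_\ell$ for subspaces $W_\ell\subset\bar\F_\ell^n$ of the same dimension (lift a basis). Given subgroups $A_\ell\subset\GL_n(\bar\F_\ell)$, it is stable under $\ulim A_\ell$ if and only if $W_\ell$ is $A_\ell$-stable for most $\ell$. Applying this to subspaces and their complements, $\ulim A_\ell$ acts semisimply if and only if $A_\ell$ does for most $\ell$.
\end{enumerate}

\begin{definition}
The \emph{limit envelope} $\bH$ is the Zariski closure of $\Gamma:=\ulim\bar\Gamma_\ell$ in $\GL_N(C)$. For a finite extension $F/K$, put $\Gamma_F:=\ulim\phi_\ell(\Gal_F)$ and let $\bH_F$ be its Zariski closure.
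\end{definition}

Since $\F_\ell$ is perfect, $\bar\Gamma_\ell$ acts semisimply on $\bar\F_\ell^N$. By (U3), $\Gamma$ and hence $\bH$ act semisimply on $C^N$. Thus $\bH$ is reductive. The index of $\Gamma_F$ in $\Gamma$ is at most $[F:K]$, so $\bH^\circ\subset\bH_F\subset\bH$, and $\bH_F$ is reductive too.

\begin{theorem}\label{limit}
Put $\bS:=(\bH^\circ)^{\der}$.
\begin{enumerate}
\item[(i)] We have $\bS=\ulim\Sl$. For most $\ell$, the group $\Sl$ is semisimple and $\fc(\Sl)=\fc(\bS)$.
\item[(ii)] There is a finite Galois extension $L/K$, possibly depending on $\uu$, such that $\bH_L=\bH^\circ$.
\end{enumerate}
\end{theorem}

The two parts are proved in \S2.3 and \S2.4, by applying Proposition \ref{descent} to the quotients $\bH/\bS$ and $\bH/\bH^\circ$.

\subsection{Tame inertia characters}

Let $F$ be a number field, $\ell$ a prime unramified in $F$, and $v\mid\ell$. Identify the residue field of $\bar F_v$ with $\bar\F_\ell$. The \emph{fundamental character of level $d$} is
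\[
\theta_d:I_v\to\bar\F_\ell^*,\qquad g\mapsto\text{residue class of }g(\pi)/\pi,\qquad\text{where }\pi^{\ell^d-1}=\ell.
\]
It has order $\ell^d-1$ \cite[\S1]{Se72}. For $m=(m_0,\dots,m_{d-1})\in\Z^d$ put
\[
\theta[m]:=\theta_d^{\,m_0+m_1\ell+\dots+m_{d-1}\ell^{d-1}},\qquad |m|:=\max_j|m_j|.
\]
Raising $\theta[m]$ to the $\ell$th power shifts $m$ cyclically by one place. Changing the identification of the residue field also shifts $m$ cyclically. If $d$ divides $d'$, then $\theta_d=\theta_{d'}^{1+\ell^d+\dots+\ell^{d'-d}}$, so repeating $m$ periodically to length $d'$ does not change $\theta[m]$.

\begin{lemma}\label{digits}
If $\theta[m]=1$ and $|m|<\ell-1$, then $m=0$.
\end{lemma}

\begin{proof}
The integer $\sum m_j\ell^j$ is divisible by $\ell^d-1$ and has absolute value less than $\ell^d-1$, so it vanishes. The first non-zero $m_j$ would then be divisible by $\ell$.
\end{proof}

\begin{definition}\label{bounded}
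A family of continuous representations $\rho_\ell:\Gal_F\to\GL_n(\bar\F_\ell)$, defined for most $\ell$, is \emph{bounded} if there are a finite set $\Sigma$ of finite places of $F$ and positive integers $c,d,e$ such that the following hold for most $\ell$ and all finite places $v$.
\begin{enumerate}
\item[(a)] If $v\nmid\ell$, then $\rho_\ell(g)^e$ is unipotent for all $g\in I_v$. If moreover $v\notin\Sigma$, then $\rho_\ell(I_v)=1$.
\item[(b)] If $v\mid\ell$, then every Jordan--H\"older factor of $\rho_\ell|_{I_v}$ is a character $\theta[m]$ with $m\in\Z^d$ and $|m|\leq c$.
\end{enumerate}
\end{definition}

We may replace $d$ by any multiple. Hence boundedness is preserved by direct sums, tensor products, duals and subrepresentations. It is also preserved by restriction to a finite extension of $F$, because at primes $\ell$ unramified in the larger field the inertia groups do not change.

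\subsection{Bounded families arising from \'etale cohomology}

We need the following known facts.

\begin{theorem}\label{geom}
There is a finite set $\Sigma$ of finite places of $K$, outside which $X$ has good reduction and $K/\Q$ is unramified, such that:
\begin{enumerate}
\item[(i)] \textup{(Deligne \cite[3.3.9]{De80})} If $v\notin\Sigma$ and $v\nmid\ell$, then $\Phi_\ell$ is unramified at $v$, and the characteristic polynomial of $\Phi_\ell(\Frob_v)$ is a polynomial $P_v\in\Q[t]$ independent of $\ell$.
\item[(ii)] \textup{(de Jong; see \cite[Proposition 6.3.2]{Be97})} For each finite place $v$, some open subgroup of $I_v$ acts unipotently under $\Phi_\ell$ for all $\ell$ with $v\nmid\ell$.
\item[(iii)] \textup{(Caruso \cite{Ca08})} Let $v\notin\Sigma$ divide $\ell$, and let $M$ be a Jordan--H\"older factor of the $\F_\ell[I_v]$-module $H^i(X_{\bar K},\F_\ell)^\vee$. Then $M\otimes\bar\F_\ell$ is a sum of characters $\theta[m]$ with $m\in\{0,1,\dots,i\}^{\dim M}$.
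\end{enumerate}
\end{theorem}

\begin{proposition}\label{descent}
Let $F/K$ be finite and let $r:\bH_F\to\GL_n(C)$ be an algebraic representation. For most $\ell$ there are homomorphisms $r_\ell:\phi_\ell(\Gal_F)\to\GL_n(\bar\F_\ell)$ such that
\[
r(\ulim x_\ell)=\ulim r_\ell(x_\ell)\qquad\text{on }\Gamma_F,
\]
and the family $\{r_\ell\circ\phi_\ell\}$ of representations of $\Gal_F$ is bounded.
\end{proposition}

\begin{proof}
First, $\{\phi_\ell\}$ is bounded. Condition (a) follows from Theorem \ref{geom}(i),(ii). The reduction of the lattice $H^i(X_{\bar K},\Z_\ell)/\mathrm{torsion}$ is a quotient of $H^i(X_{\bar K},\Z_\ell)/\ell$, which embeds in $H^i(X_{\bar K},\F_\ell)$. So Theorem \ref{geom}(iii) gives (b), with $d=N!$ and $c=i+1$, both for the cohomology and for its dual.

Put $V=C^N$. Since $\bH_F$ is reductive in characteristic zero, $r$ is realized on a stable subspace $W$ of a finite direct sum of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$ \cite[Proposition 3.1(a)]{De82}. By (U3), $W=\ulim W_\ell$, where $W_\ell$ is a $\phi_\ell(\Gal_F)$-stable subspace of the same construction applied to $\bar\F_\ell^N$. Let $r_\ell$ be the action on $W_\ell$, written in a lift of the basis of $W$ that gives $r$. The resulting family is bounded by the remarks after Definition \ref{bounded}.
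\end{proof}

\subsection{Nori groups in the limit}

\begin{proof}[Proof of Theorem \ref{limit}(i)]
We use the following fact \cite[Proposition 2.2]{Bo91}: over an algebraically closed field, the abstract group generated by a family of closed connected subgroups is closed and connected, and is the product of finitely many members of the family, repetitions allowed.

Let $\bS'\subset\GL_N(C)$ be generated by the $\bU_x$ for all unipotent $x\in\Gamma$. Such an $x$ is $\ulim x_\ell$ with $x_\ell\in\bar\Gamma_\ell$ unipotent, and $\bU_x=\ulim\bU_{x_\ell}$ by the formula in Definition \ref{nori}. Write $\bS'=\bU_{x_1}\cdots\bU_{x_s}$. Then
\[
\bS'=\ulim A_\ell,\qquad A_\ell:=\bU_{x_{1,\ell}}\cdots\bU_{x_{s,\ell}}\subset\Sl .
\]
For most $\ell$ the set $A_\ell$ is a group, because $\bS'$ is. For most $\ell$ it contains $\bU_y$ for every unipotent $y\in\bar\Gamma_\ell$: otherwise a sequence of counterexamples $y_\ell$ would give a unipotent $y\in\Gamma$ with $\bU_y\not\subset\bS'$. Hence $A_\ell=\Sl$ for most $\ell$, and $\bS'=\ulim\Sl$.

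We show $\bS'\subset\bS$. If $x\in\Gamma$ is unipotent, then $x^t\in\bH$ for all $t\in\Z$, and hence for all $t\in C$, as $C$ has characteristic zero. So $\bS'\subset\bH^\circ$. The closed subgroup $\bS'$ is normalized by $\Gamma$, hence by $\bH$, and so it is reductive. Being connected and generated by unipotent elements, it is semisimple. Thus $\bS'=(\bS')^{\der}\subset\bS$.

We show $\bS\subset\bS'$. Choose a representation $r:\bH\to\GL_n(C)$ with kernel $\bS'$, and take $r_\ell$ as in Proposition \ref{descent}. Since $r$ kills all unipotent elements of $\Gamma$, for most $\ell$ the map $r_\ell$ kills all unipotent elements of $\bar\Gamma_\ell$. It then kills the Sylow $\ell$-subgroups, so $r_\ell(\bar\Gamma_\ell)$ has order prime to $\ell$. Such a subgroup of $\GL_n(\bar\F_\ell)$ embeds in $\GL_n(\mathbb{C})$ \cite[\S15.5]{Se77}. By Jordan's theorem it has an abelian subgroup of index bounded in terms of $n$. Hence $r(\Gamma)$ has an abelian subgroup of finite index, and so does its Zariski closure $r(\bH)$. Therefore $r(\bH^\circ)$ is abelian, that is, $\bS\subset\bS'$.

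We now have $\bS=\ulim\Sl$. As $\bS$ acts semisimply on $C^N$, (U3) shows that $\Sl$ acts semisimply on $\bar\F_\ell^N$ for most $\ell$. Then $\Sl$ is connected, reductive and generated by unipotent elements, hence semisimple. Finally, put $\tau=\fc(\bS)$. By Proposition \ref{char}(i),
\[
\ulim\Char(\Sl)=\Char(\bS)=Y_\tau(C)=\ulim Y_\tau(\bar\F_\ell).
\]
So $\Char(\Sl)=Y_\tau(\bar\F_\ell)$ for most $\ell$, and then $\fc(\Sl)=\tau$ by Proposition \ref{char}(i),(ii).
\end{proof}

\subsection{Components of $\bH$}

\begin{proof}[Proof of Theorem \ref{limit}(ii)]
Put $h=[\bH:\bH^\circ]$. Choose a representation $r$ of $\bH$ with kernel $\bH^\circ$, and let $\rho_\ell=r_\ell\circ\phi_\ell$ be the bounded family of Proposition \ref{descent}, with data $\Sigma,c,d,e$. The group $r(\Gamma)$ has order $h$. So for most $\ell$ the kernel of $\rho_\ell$ defines a Galois extension $L_\ell/K$ of degree $h$.

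We may assume $\ell>hc+1$. Let $v\mid\ell$. Since $\ell\nmid h$, the representation $\rho_\ell|_{I_v}$ is a direct sum of characters $\theta[m]$ with $|m|\leq c$. Each satisfies $\theta[hm]=1$, so $m=0$ by Lemma \ref{digits}. Thus $L_\ell/K$ is unramified above $\ell$, and hence unramified outside $\Sigma$. By Hermite's theorem there are only finitely many such extensions of degree $h$, so $L_\ell$ is one field $L$ for most $\ell$. Then $r(\Gamma_L)=1$, which gives $\bH_L=\bH^\circ$.
\end{proof}

\section{$\ell$-independence of the Nori groups}

\begin{theorem}[Serre \cite{Se81}; see also {\cite[Proposition 6.14]{LP92}}]\label{conn}
The open subgroup $(\Phi_\ell^{\sss})^{-1}(\bG_\ell^\circ)$ of $\Gal_K$ does not depend on $\ell$.
\end{theorem}

In \S3.1 and \S3.2 we take $L$ as in Theorem \ref{limit}(ii), enlarged so that $\Gal_L$ lies in this subgroup. Then $\Gamma_L$ is Zariski dense in $\bH^\circ$, and $\Phi_\ell^{\sss}(\Gal_L)$ is Zariski dense in $\bG_\ell^\circ$ for every $\ell$. Density passes to commutator subgroups \cite[\S2.1]{Bo91}, so
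\begin{equation}\label{dense}
\Gamma_L^{\der}\text{ is dense in }\bS,\qquad \Phi_\ell^{\sss}(\Gal_L^{\der})\text{ is dense in }\bD_\ell .
\end{equation}
For $g\in\Gal_L$ put $\phi(g):=\ulim\phi_\ell(g)\in\bH^\circ$. No continuity of $\phi$ is claimed or needed.

\subsection{Characters of $\bH^\circ$}

\begin{proposition}\label{hecke}
Let $p$ be any prime, and identify $C$ with $\bar\Q_p$ by (U1). For each algebraic character $\chi:\bH^\circ\to C^*$ there is a continuous character $\Psi:\Gal_L\to\bar\Q_p^*$ such that
\[
\Psi(\Frob_v)=\chi(\phi(\Frob_v))
\]
for all Frobenius elements at all but finitely many places $v$ of $L$.
\end{proposition}

\begin{proof}
Proposition \ref{descent} gives a bounded family of characters $\chi_\ell:\Gal_L\to\bar\F_\ell^*$ with $\chi(\phi(g))=\ulim\chi_\ell(g)$. Let $\Sigma,c,d,e$ be its data. Put $n=[L:\Q]$. We may assume that $n!$ divides $d$, that $\ell>2c+1$, and that $\ell$ is unramified in $L$. By class field theory, normalized so that uniformizers go to arithmetic Frobenius elements, $\chi_\ell$ is a character of the id\`ele group $\mathbb{A}_L^*$ trivial on $L^*$. Let $\chi_{\ell,v}$ be its restriction to $L_v^*$.

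\emph{Step 1: the places above $\ell$.} Let $v\mid\ell$ have residue degree $f$; note that $f$ divides $d$. Write $\chi_\ell|_{I_v}=\theta[m]$ with $m\in\Z^d$ and $|m|\leq c$. The order of $\chi_\ell$ is prime to $\ell$, so on $\cO_v^*$ it factors through the multiplicative group of the residue field. Hence $\theta[m]^{\ell^f}=\theta[m]$. By Lemma \ref{digits}, $m$ equals its cyclic shift by $f$ places. Therefore
\[
\chi_\ell|_{I_v}=\theta_f^{\,m_0+m_1\ell+\dots+m_{f-1}\ell^{f-1}}.
\]
Under local reciprocity, $\theta_f$ is the character $u\mapsto\bar u^{-1}$ of $\cO_v^*$, where $\bar u$ is the residue class of $u$ \cite[Proposition 3]{Se72}. As $v\mid\ell$ and $0\leq j<f$ vary, the maps $a\mapsto(a\bmod v)^{\ell^j}$ run through the $n$ ring homomorphisms $\cO_L\to\bar\F_\ell$. Number these $\sigma_{1,\ell},\dots,\sigma_{n,\ell}$. We obtain integers $b_1,\dots,b_n\in[-c,c]$ such that
\begin{equation}\label{above}
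\prod_{v\mid\ell}\chi_{\ell,v}(a)=\prod_{j=1}^n\sigma_{j,\ell}(a)^{-b_j}\qquad\text{for all }a\in\cO_L\text{ prime to }\ell.
\end{equation}
The tuple $(b_j)$ has finitely many possible values, so it is constant for most $\ell$. Each ring homomorphism $a\mapsto\ulim\sigma_{j,\ell}(a)$ extends to an embedding $\sigma_j:L\to C$.

\emph{Step 2: the limit is a Hecke character.} For each place $v$ of $L$, define $\xi_v:L_v^*\to C^*$ by $\xi_v(y)=\ulim\chi_{\ell,v}(y)$. A fixed finite place is prime to most $\ell$. So by Definition \ref{bounded}(a), $\xi_v$ is trivial on $\cO_v^*$ for finite $v\notin\Sigma$, and on the open subgroup $(\cO_v^*)^e$ for $v\in\Sigma$. For infinite $v$ it is trivial on the identity component of $L_v^*$. Thus $\xi:=\prod_v\xi_v$ is a character of $\mathbb{A}_L^*$ with open kernel.

Fix a non-zero $a\in\cO_L$. Let $\Sigma_a$ be the finite set consisting of $\Sigma$, the infinite places and the divisors of $a$. For most $\ell$,
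\[
1=\chi_\ell(a)=\prod_{v\in\Sigma_a}\chi_{\ell,v}(a)\cdot\prod_{v\mid\ell}\chi_{\ell,v}(a).
\]
Substituting \eqref{above} and taking $\ulim$ gives
\begin{equation}\label{algebraic}
\xi(a)=\prod_{j=1}^n\sigma_j(a)^{b_j}.
\end{equation}
By multiplicativity, \eqref{algebraic} holds for all $a\in L^*$.

\emph{Step 3: the $p$-adic character.} Each $\sigma_j:L\to C=\bar\Q_p$ extends $\Q_p$-linearly to $L\otimes\Q_p=\prod_{v\mid p}L_v$. For an id\`ele $y$ with component $y_p\in(L\otimes\Q_p)^*$, put
\[
\Psi(y):=\xi(y)\prod_{j=1}^n\sigma_j(y_p)^{-b_j}\in\bar\Q_p^*.
\]
This character is continuous for the $p$-adic topology. It is trivial on the identity component of $(L\otimes\mathbb{R})^*$, and on $L^*$ by \eqref{algebraic}. By class field theory it is a continuous character of $\Gal_L$. At a finite place $v\notin\Sigma$ not above $p$ it is unramified. If $\pi_v$ is a uniformizer there, then
\[
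\Psi(\Frob_v)=\xi_v(\pi_v)=\ulim\chi_\ell(\Frob_v)=\chi(\phi(\Frob_v)).\qedhere
\]
\end{proof}

\subsection{Formal character of $\bS\subset\GL_N(C)$}

\begin{theorem}\label{sandwich}
The following inequalities hold.
\begin{enumerate}
\item[(i)] $\fc(\bD_p)\leq\fc(\bS)$ for every prime $p$.
\item[(ii)] $\fc(\bS)\leq\fc(\bD_\ell)$ for most $\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Identify $C$ with $\bar\Q_p$. The quotient $\bH^\circ/\bS$ is a torus, so there is a homomorphism $\chi:\bH^\circ\to\Gm^s$ with kernel $\bS$. Proposition \ref{hecke}, applied to its coordinates, gives a continuous homomorphism $\Psi:\Gal_L\to(\bar\Q_p^*)^s$. Consider
\[
Z:=\{(\Char(x),\chi(x)):x\in\bH^\circ\}\subset(\mathbb{A}^{N-1}\times\Gm)\times\Gm^s .
\]
Both coordinates depend only on the conjugacy class of the semisimple part of $x$, so $Z$ is the image of a maximal torus of $\bH^\circ$. On that torus $\Char$ is finite, and hence so is $(\Char,\chi)$. Thus $Z$ is Zariski closed, and in particular $p$-adically closed.

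We claim that
\begin{equation}\label{graph}
\bigl(\Char(\Phi_p^{\sss}(g)),\Psi(g)\bigr)\in Z\qquad\text{for all }g\in\Gal_L .
\end{equation}
Suppose first that $g=\Frob_v$, with $v$ outside a suitable finite set of places of $L$. By Theorem \ref{geom}(i) over $L$, the characteristic polynomial of $\Phi_p^{\sss}(g)$ is $P_v\in\Q[t]$, and that of $\phi(g)$ is $\ulim(P_v\bmod\ell)=P_v$. Also $\Psi(g)=\chi(\phi(g))$. So the pair in \eqref{graph} is the point of $Z$ given by $x=\phi(g)$. These elements $g$ are dense in $\Gal_L$ by Chebotarev's theorem, and the pair depends continuously on $g$. This proves the claim.

Now let $g\in\Gal_L^{\der}$. Then $\Psi(g)=1$, so \eqref{graph} says that $\Char(\Phi_p^{\sss}(g))$ lies in $\Char(\ker\chi)=\Char(\bS)$. This set is Zariski closed, so $\Char(\bD_p)\subset\Char(\bS)$ by \eqref{dense}. Proposition \ref{char} gives (i).

(ii) By Proposition \ref{char}(iii), $\fc(\bD_\ell)$ takes one value $\tau$ for most $\ell$. Let $\Lambda$ represent $\tau$. For such $\ell$ and $g\in\Gal_L^{\der}$, we have $\Phi_\ell^{\sss}(g)\in\bD_\ell$. So its eigenvalues, in some order, form a point of $\bT_\Lambda(\bar\Q_\ell)$. They are units, and their reductions are the eigenvalues of $\phi_\ell(g)$. The reductions satisfy the same multiplicative relations, whence
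\[
\Char\bigl(\phi_\ell(\Gal_L)^{\der}\bigr)\subset Y_\tau(\bar\F_\ell).
\]
Since $\Gamma_L^{\der}\subset\ulim\bigl(\phi_\ell(\Gal_L)^{\der}\bigr)$, it follows that $\Char(\Gamma_L^{\der})\subset Y_\tau(C)$. This set is Zariski closed, so $\Char(\bS)\subset Y_\tau(C)$ by \eqref{dense}. Proposition \ref{char} gives $\fc(\bS)\leq\tau$.
\end{proof}

\subsection{Proof of Theorem A}

We now let the ultrafilter vary. For $A\subset\GL_N(\F_\ell)$ a subgroup, let $A^+$ be the normal subgroup generated by its elements of order $\ell$. When $\ell\geq N$, these are exactly its non-trivial unipotent elements.

\begin{theorem}[Nori {\cite[Theorem B, 3.6(v)]{No87}}]\label{norithm}
Let $\ell$ be large in terms of $N$, and let $A\subset\GL_N(\F_\ell)$ be a subgroup with Nori group $\bar{\bS}$. Then $A^+=\bar{\bS}(\F_\ell)^+$, and $\bar{\bS}(\F_\ell)/\bar{\bS}(\F_\ell)^+$ is abelian.
\end{theorem}

\begin{proof}[Proof of Theorem A]
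Let $\uu$ be any non-principal ultrafilter. By Theorem \ref{sandwich}, $\fc(\bS)=\fc(\bD_\ell)$ for most $\ell$, and $\fc(\bS)$ is the greatest element $\tau_0$ of the set $\{\fc(\bD_p):p\text{ prime}\}$. This description of $\tau_0$ does not involve $\uu$. Together with Theorem \ref{limit}(i), it shows that the set
\[
\{\ell\geq N:\ \Sl\text{ is semisimple and }\fc(\Sl)=\fc(\bD_\ell)=\tau_0\}
\]
belongs to every non-principal ultrafilter. Every infinite set of primes belongs to some non-principal ultrafilter, so the complement of this set is finite. This proves (i) and the semisimplicity of $\Sl$.

Next we choose $L$. For a finite Galois extension $F/K$, put
\[
B_F:=\{\ell\geq N:\ \phi_\ell(\Gal_F)^{\der}\not\subset\Sl\}.
\]
Suppose that every $B_F$ is infinite. Since $B_{FF'}\subset B_F\cap B_{F'}$, some non-principal ultrafilter $\uu$ contains all the $B_F$. For this $\uu$, Theorem \ref{limit} gives an $F$ with $\Gamma_F\subset\bH^\circ$, so that every commutator of two elements of $\Gamma_F$ lies in $\bS=\ulim\Sl$. By (U2), for most $\ell$ every commutator of two elements of $\phi_\ell(\Gal_F)$ lies in $\Sl$. This contradicts $B_F\in\uu$. Hence there is a finite Galois extension $L/K$ with $B_L$ finite.

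Let $\ell\notin B_L$ be large, and put $\bar\gamma_\ell=\phi_\ell(\Gal_L)$. The order of $\bar\Gamma_\ell/\bar\gamma_\ell$ divides $[L:K]<\ell$, so $\bar\gamma_\ell$ contains all elements of order $\ell$ of $\bar\Gamma_\ell$. Its Nori group is therefore $\Sl$. Put $\Delta_\ell:=\bar\gamma_\ell\cap\Sl(\F_\ell)$. This group contains $\bar\gamma_\ell^{\der}$, because $\ell\notin B_L$. By Theorem \ref{norithm} it also contains $\Sl(\F_\ell)^+$, and hence $\Sl(\F_\ell)^{\der}$. So $\Delta_\ell$ is normal with abelian quotient in both $\bar\gamma_\ell$ and $\Sl(\F_\ell)$. The non-cyclic composition factors of either group are thus those of $\Delta_\ell$.

Finally, for $\ell\geq5$ the $\F_\ell$-points of any connected semisimple $\F_\ell$-group have only cyclic groups and simple groups of Lie type in characteristic $\ell$ as composition factors \cite[\S\S11--12]{St68}. This completes the proof of (ii).
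\end{proof}

\begin{thebibliography}{CHT}

\bibitem[Be97]{Be97} P.~Berthelot, \emph{Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A.~J.~de Jong)}, S\'eminaire Bourbaki, exp.~815, Ast\'erisque \textbf{241} (1997), 273--311.

\bibitem[Bo91]{Bo91} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. \textbf{126}, Springer, 1991.

\bibitem[CHT]{CHT} A.~Cadoret, C.~Y.~Hui and A.~Tamagawa, \emph{$\Q_\ell$- versus $\F_\ell$-coefficients in the Grothendieck--Serre/Tate conjectures}, preprint version, 2017.

\bibitem[Ca08]{Ca08} X.~Caruso, \emph{Conjecture de l'inertie mod\'er\'ee de Serre}, Invent. Math. \textbf{171} (2008), 629--699.

\bibitem[CK90]{CK90} C.~C.~Chang and H.~J.~Keisler, \emph{Model theory}, 3rd ed., North-Holland, 1990.

\bibitem[DH24]{DH24} B.~Dai and C.~Y.~Hui, \emph{Comparison of component groups of $\ell$-adic and mod $\ell$ monodromy groups}, arXiv:2407.20907.

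\bibitem[De80]{De80} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[De82]{De82} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[HP95]{HP95} E.~Hrushovski and A.~Pillay, \emph{Definable subgroups of algebraic groups over finite fields}, J. Reine Angew. Math. \textbf{462} (1995), 69--91.

\bibitem[Hu13]{Hu13} C.~Y.~Hui, \emph{Monodromy of Galois representations and equal-rank subalgebra equivalence}, Math. Res. Lett. \textbf{20} (2013); arXiv:1204.5271.

\bibitem[Hu15]{Hu15} C.~Y.~Hui, \emph{$\ell$-independence for compatible systems of (mod $\ell$) representations}, Compos. Math. \textbf{151} (2015); arXiv:1305.2001.

\bibitem[Hu23]{Hu23} C.~Y.~Hui, \emph{Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations}, J. Lond. Math. Soc. \textbf{108} (2023); arXiv:2208.04002.

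\bibitem[LP92]{LP92} M.~Larsen and R.~Pink, \emph{On $\ell$-independence of algebraic monodromy groups in compatible systems of representations}, Invent. Math. \textbf{107} (1992), 603--636.

\bibitem[No87]{No87} M.~V.~Nori, \emph{On subgroups of $\GL_n(\F_p)$}, Invent. Math. \textbf{88} (1987), 257--275.

\bibitem[Se72]{Se72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Se77]{Se77} J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Math. \textbf{42}, Springer, 1977.

\bibitem[Se81]{Se81} J.-P.~Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no.~133, Springer, 2000.

\bibitem[Se86]{Se86} J.-P.~Serre, \emph{Lettre \`a Marie-France Vign\'eras du 10/2/1986}, \OE uvres IV, no.~137, Springer, 2000.

\bibitem[St68]{St68} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80}, 1968.

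\bibitem[We56]{We56} A.~Weil, \emph{On a certain type of characters of the id\`ele-class group of an algebraic number-field}, Proc. Int. Symp. on Algebraic Number Theory (Tokyo--Nikko, 1955), Science Council of Japan, 1956, 1--7.

\end{thebibliography}

\end{document}
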